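\documentclass[11pt,oneside]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amsfonts,amssymb,amsmath,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Discrete Radon operators without the Ionescu--Wainger theorem]{Bounding discrete Radon operators\\ without the Ionescu--Wainger theorem}
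\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the maximal, jump, oscillation and variational inequalities for discrete Radon averages on $\ell^p(\ZZ^d)$, for all $p\in(1,\infty)$. They are deduced from their continuous counterparts and Weyl's inequality. An elementary inequality for products of functions takes the place of the Ionescu--Wainger multiplier theory.
\end{abstract}

\maketitle

\section{Introduction}
The pointwise convergence of polynomial ergodic averages, discovered by Bourgain \cite{B3}, is quantified by oscillation, variational and jump inequalities on the integer lattice. These are known in the full range of exponents, but their proofs depend on the deep multiplier theorem of Ionescu and Wainger \cite{IW}. We show that this theorem is not needed.

Let $\calP=(\calP_1,\dots,\calP_d)\colon\ZZ^k\to\ZZ^d$, where the $\calP_j$ are polynomials with integer coefficients and no constant term. Fix an open convex set $\Omega\subseteq\RR^k$ which lies between two Euclidean balls, $B(0,c_\Omega)\subseteq\Omega\subseteq B(0,1)$, and write $\Omega_t:=t\Omega$. The discrete Radon averages are
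\[
M_t^\calP f(x):=\frac1{|\Omega_t\cap\ZZ^k|}\sum_{y\in\Omega_t\cap\ZZ^k}f(x-\calP(y)),\qquad x\in\ZZ^d,\ t>0.
\]

Let $(a_t:t\in\II)$ be complex numbers indexed by a set $\II\subseteq\RR_+:=(0,\infty)$, and let $\mathfrak S_N(\II)$ be the set of sequences $I=(I_1<\dots<I_{N+1})$ in $\II$. The \emph{oscillation} along $I$, the \emph{$r$-variation} and the \emph{$\lambda$-jump counting function} are
\begin{align*}
O^2_{I,N}(a_t:t\in\II)&:=\Big(\sum_{j=1}^N\sup_{t\in[I_j,I_{j+1})\cap\II}|a_t-a_{I_j}|^2\Big)^{1/2},\\
V^r(a_t:t\in\II)&:=\sup_{J}\sup_{t_0<\dots<t_J\text{ in }\II}\Big(\sum_{j=1}^J|a_{t_j}-a_{t_{j-1}}|^r\Big)^{1/r},\\
N_\lambda(a_t:t\in\II)&:=\sup\big\{J:\text{there are }t_0<\dots<t_J\text{ in }\II\text{ with all }|a_{t_j}-a_{t_{j-1}}|\ge\lambda\big\}.
\end{align*}
We give a new proof of the following result, which is the main theorem of S{\l}omian's paper \cite{S}.

\begin{theorem}\label{thm:main}
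For every $p\in(1,\infty)$, $r\in(2,\infty)$ and $f\in\ell^p(\ZZ^d)$,
\begin{align}
\big\|\sup_{t>0}|M_t^\calP f|\big\|_{\ell^p(\ZZ^d)}&\le C\|f\|_{\ell^p(\ZZ^d)},\label{eq:max}\\
\sup_{\lambda>0}\big\|\lambda N_\lambda(M_t^\calP f:t\in\RR_+)^{1/2}\big\|_{\ell^p(\ZZ^d)}&\le C\|f\|_{\ell^p(\ZZ^d)},\label{eq:jump}\\
\sup_{N\in\NN}\sup_{I\in\mathfrak S_N(\RR_+)}\big\|O^2_{I,N}(M_t^\calP f:t\in\RR_+)\big\|_{\ell^p(\ZZ^d)}&\le C\|f\|_{\ell^p(\ZZ^d)},\label{eq:osc}\\
\big\|V^r(M_t^\calP f:t\in\RR_+)\big\|_{\ell^p(\ZZ^d)}&\le C_r\|f\|_{\ell^p(\ZZ^d)}.\label{eq:var}
\end{align}
For the fixed set $\Omega$, the constant $C$ depends only on $p$, $k$ and $\deg\calP$, and $C_r$ depends in addition on $r$. Neither depends on the coefficients of $\calP$.
\end{theorem}

Besides textbook facts, we quote only the estimates of Weyl and van der Corput and the version of Theorem~\ref{thm:main} for continuous averages. They are stated in Section~\ref{sec:prelim}, and all of them are quoted in \cite{S} as well. We use no form of the Ionescu--Wainger theorem. We also dispense with the discrete Littlewood--Paley theory and the bootstrap of \cite{S}, and with the interpolation and sampling theory for jumps from \cite{MSZ1}.

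\subsection{Historical background}
The inequality \eqref{eq:max} is due to Bourgain \cite{B3} in dimension one; for higher dimensions see \cite{MT,MST1}. After partial results of Krause \cite{Kr} and Zorin-Kranich \cite{ZK}, the full range in \eqref{eq:var} was reached by Mirek, Stein and Trojan \cite{MST2}. Mirek, Stein and Zorin-Kranich \cite{MSZ3} proved \eqref{eq:jump}, and Mirek, S{\l}omian and Szarek \cite{MSS} proved \eqref{eq:osc}. S{\l}omian \cite{S} treated all four inequalities by one bootstrap argument. The simplest proof we know of is the recent one by Kosz, Mirek, S{\l}omian and Zhang \cite{KMSZ}. They first establish an Ionescu--Wainger theorem with arithmetic weights, extending \cite{KMPWW}, and then a seminorm version of it, from which the inequalities follow quickly.

All the proofs of \eqref{eq:jump}--\eqref{eq:var} in the full range that we are aware of use the Ionescu--Wainger theorem to localise a function to the major arcs with control of its $\ell^p$ norm. That theorem rests on a delicate analysis of the prime factors of the denominators and of the orthogonality they produce; see \cite{MSZ3,Pierce,Tao}.

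We never bound such a localisation on $\ell^p$. The starting point is that if $|f|\le1$, then a single Radon average of $f$ is bounded by $1$ and is also close in $\ell^2$ to its major arc approximations. These approximations extend to functions of a real variable and a residue class, and the continuous operators act on the real variable. Extension preserves the $L^2$ norms of products. The main observation, Lemma~\ref{lem:tails}, is that this is enough to carry the property of being $L^2$-close to a bounded function from the lattice to the extensions and back. In this way square function estimates pass from the continuous to the discrete setting (Proposition~\ref{prop:transfer}).

Several ingredients come from earlier work. Bourgain \cite[Section 7]{B3} approximated the factors of a product with rapidly increasing accuracy in order to prove a maximal inequality with a logarithmic loss, and this is the closest precedent for our argument. The factorial moduli are also his. The description of major arc functions by two variables, and the isometry in Lemma~\ref{lem:product}, follow Tao \cite{Tao} and Krause, Mirek and Tao \cite{KMT}. Lemma~\ref{lem:F} is a simple instance of the ideas of Magyar, Stein and Wainger \cite{MSW}. The separation of scales and the use of the Rademacher--Menshov inequality follow \cite{MT,MST2}, and the treatment of short variations follows \cite{ZK}.

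\section{Preliminaries}\label{sec:prelim}
\subsection{Basic notation}
We write $\NN:=\{1,2,\dots\}$, $\NN_0:=\NN\cup\{0\}$, $e(x):=e^{2\pi ix}$ and $x_+:=\max\{x,0\}$. The Fourier transform $\widehat f$ is taken with the kernel $e(-x\cdot\xi)$. The norm of a Hilbert space is $|\cdot|$, the maximum norm is $|\cdot|_\infty$, and $\|\cdot\|_p$ is the $L^p$ norm on the space where the function is defined. Constants implied by $\lesssim$ and $O(\cdot)$ may always depend on $k$, $\deg\calP$, $\Omega$ and the exponents involved. The same is true of the small constant $c>0$, which may vary between occurrences.

\subsection{Lifting procedure}
Let $\Gamma:=\{\gamma\in\NN_0^k:1\le|\gamma|\le\deg\calP\}$, where $|\gamma|:=\gamma_1+\dots+\gamma_k$, and put
\[
D:=|\Gamma|,\qquad (y)^\Gamma:=(y^\gamma:\gamma\in\Gamma),\qquad t^A\theta:=(t^{|\gamma|}\theta_\gamma:\gamma\in\Gamma).
\]
We denote by $M_t$ the averages on $\ZZ^\Gamma$ along the mapping $y\mapsto(y)^\Gamma$. As is well known \cite{MST1}, it suffices to prove Theorem~\ref{thm:main} for $M_t$ and finitely supported functions. Indeed, $\calP(y)=\Lambda(y)^\Gamma$ with an integer matrix $\Lambda$. For $R,T\ge1$ and $x\in\ZZ^d$ let $f_x(z):=f(x+\Lambda z)$ if $|z|_\infty\le R+T^{\deg\calP}$, and $f_x(z):=0$ otherwise. Then $M_tf_x(z)=M_t^\calP f(x+\Lambda z)$ for $|z|_\infty\le R$ and $t\le T$. Apply the inequality in question to $f_x$, with $\lambda$ or $I$ fixed, sum the $p$-th powers over $x$, and divide by $R^D$. Then let $R\to\infty$ and $T\to\infty$.

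\subsection{Properties of the seminorms}
For a family $(a_t:t>0)$ of functions on a measure space, $\calS_p(a_t)$ stands for any one of the four quantities on the left of \eqref{eq:max}--\eqref{eq:var}, formed with $a_t$ and the $L^p$ norm of that space. We also put
\[
\widetilde V^2(a_t:t\in\II):=\sup_{t\in\II}|a_t|+V^2(a_t:t\in\II).
\]

\begin{lemma}\label{lem:seminorm}
For every interval $\II\subseteq\RR_+$ and every $T>0$,
\begin{align}
\calS_p(\one_\II(t)a_t)&\lesssim\|\widetilde V^2(a_t:t\in\II)\|_p,\label{eq:S1}\\
\calS_p(\one_{[T,\infty)}(t)a_t)&\le\calS_p(a_t)+\big\|\sup_{t>0}|a_t|\big\|_p.\label{eq:S2}
\end{align}
If for each $t$ only finitely many of the functions $a_t^1,a_t^2,\dots$ are nonzero, then
\begin{equation}\label{eq:S3}
\calS_p\Big(\sum_{j\ge1}a_t^j\Big)\lesssim\sum_{j\ge1}j^2\calS_p(a_t^j).
\end{equation}
\end{lemma}
\begin{proof}
The first inequality holds because $V^2$ dominates $O^2_{I,N}$, $V^r$ and $\lambda N_\lambda^{1/2}$. The second holds because at most one increment in a chain crosses $T$. The third needs an argument only for jumps.

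Suppose that a path $a$ has increments of size at least $\mu$ over $n$ non-overlapping intervals. Start at the left endpoint of the first one, and choose from each interval in turn an endpoint at which $a$ differs by at least $\mu/2$ from its value at the previously chosen point. This shows that $N_{\mu/2}(a)\ge n$. An increment of $\sum_ja^j$ of size at least $\lambda$ forces an increment of some $a^j$ of size at least $\lambda/(2j^2)$ over the same interval. Hence $N_\lambda(\sum_ja^j)\le\sum_jN_{\lambda/(4j^2)}(a^j)$, and \eqref{eq:S3} follows on taking square roots and $L^p$ norms.
\end{proof}

The next lemma combines the splitting into long jumps and short variations \cite{JSW} with the Rademacher--Menshov inequality \cite{LL,MT}.

\begin{lemma}\label{lem:RM}
Let $t_0<\dots<t_J$, where $J=2^b$, and let $a\colon[t_0,t_J]\to\CC$. For $0\le i\le b$ let $\Delta_i(a_t)$ be the Euclidean vector with coordinates $a_{t_0}$ and $a_{t_{(l+1)2^i}}-a_{t_{l2^i}}$, $0\le l<2^{b-i}$. Then
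\[
\widetilde V^2(a_t:t\in[t_0,t_J])\lesssim\sum_{i=0}^b|\Delta_i(a_t)|+\Big(\sum_{n=0}^{J-1}V^1(a_t:t\in[t_n,t_{n+1}])^2\Big)^{1/2}.
\]
\end{lemma}
\begin{proof}
Let $a'$ be equal to $a_{t_n}$ on $[t_n,t_{n+1})$ and to $a_{t_J}$ at $t_J$. The supremum and the total variation of $a-a'$ on $[t_n,t_{n+1})$ are at most $V^1(a_t:t\in[t_n,t_{n+1}])$, and a chain enters and leaves this interval at most once. So the last term controls $\widetilde V^2(a-a')$. Next, every subinterval of $[0,J)$ with integer endpoints is a disjoint union of dyadic intervals, at most two of each length. Splitting the increments of $a'$ accordingly and using Minkowski's inequality gives $\widetilde V^2(a')\lesssim\sum_i|\Delta_i(a_t)|$.
\end{proof}

\subsection{Continuous Radon averages}
For a function $F$ on $\RR^\Gamma$ let
\[
\calM_tF(z):=\frac1{|\Omega_t|}\int_{\Omega_t}F(z-(y)^\Gamma)\,dy.
\]

\begin{theorem}\label{thm:cont}
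For each of the four choices of $\calS_p$, every $p\in(1,\infty)$ and every Schwartz function $F$ on $\RR^\Gamma$, one has $\calS_p(\calM_tF)\lesssim\|F\|_p$.
\end{theorem}

This known result involves no arithmetic. See \cite[Chapter XI]{Stein} for the maximal function, \cite{JSW} and \cite[Section 1.2]{MSZ2} for jumps and variations, and \cite{MSS} for oscillations. Since $\calM_tF$ is continuous in $t$, the oscillation inequality implies
\begin{equation}\label{eq:contsq}
\|\Delta_i(\calM_tF)\|_p\lesssim\|F\|_p,\qquad p\in(1,\infty),
\end{equation}
uniformly in $i$ and in $0<t_0<\dots<t_J$. By density this holds for all $F\in L^p(\RR^\Gamma)$.

\subsection{Exponential sums}
The Fourier multipliers of $M_t$ and $\calM_t$ are
\[
m_t(\xi):=\frac1{|\Omega_t\cap\ZZ^k|}\sum_{y\in\Omega_t\cap\ZZ^k}e(-\xi\cdot(y)^\Gamma),\qquad
\Phi_t(\theta):=\frac1{|\Omega_t|}\int_{\Omega_t}e(-\theta\cdot(y)^\Gamma)\,dy.
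\]
The \emph{denominator} of a rational point $\alpha\in\TT^\Gamma:=(\RR/\ZZ)^\Gamma$ is the least $q\in\NN$ with $q\alpha=0$. Let $\calR_H$ be the set of points with denominator at most $H$. It is $H^{-2}$-separated and has at most $H^{D+1}$ elements. The Gauss sum
\[
G(\alpha):=q^{-k}\sum_{y\in\{1,\dots,q\}^k}e(-\alpha\cdot(y)^\Gamma)
\]
is the same for all $q\in\NN$ with $q\alpha=0$. We use two classical estimates.
\begin{itemize}
\item \emph{Weyl's inequality} (\cite[Proposition 3]{SW1}, see also \cite[Appendix A]{MSZ3}). For each $\varepsilon>0$ there is $c>0$ such that $|m_t(\xi)|\lesssim_\varepsilon t^{-c}$ whenever, for some $\gamma\in\Gamma$ and coprime integers $a,q$, one has $|\xi_\gamma-a/q|\le q^{-2}$ and $1\le t^\varepsilon\le q\le t^{|\gamma|-\varepsilon}$.
\item \emph{Van der Corput's estimate} (\cite[Proposition 2.1]{SW2}). One has $|\Phi_t(\theta)|\lesssim|t^A\theta|_\infty^{-c}$ for some $c>0$.
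\end{itemize}

Fix a smooth $\eta\colon\RR^\Gamma\to[0,1]$ which equals $1$ for $|\theta|_\infty\le1/2$ and $0$ for $|\theta|_\infty\ge1$, and let $\eta_X(\theta):=\eta(X\theta)$. Suppose that $X\ge16$, that $\Sigma\subseteq\calR_{X^{1/3}}$, and that $\Theta$ is supported in $\{|\theta|_\infty\le1/X\}$. We then define a function on $\TT^\Gamma$ by
\[
[\Theta]_\Sigma(\xi):=\sum_{\alpha\in\Sigma}G(\alpha)\Theta(\xi-\alpha).
\]
The terms of this sum have disjoint supports. The following standard lemma contains all that we need from the circle method.

\begin{lemma}\label{lem:circle}
There is $\delta\in(0,1)$ such that
\begin{align}
|G(\alpha)|&\lesssim H^{-\delta}&&\text{if }\alpha\notin\calR_H,\label{eq:gauss}\\
|\Phi_t(\theta)|\min\{1,|Y^A\theta|_\infty\}&\lesssim(Y/t)^\delta&&\text{if }0<Y\le t,\label{eq:smooth}\\
\big\|m_t-[\eta_X\Phi_t]_{\calR_H}\big\|_\infty&\lesssim H^{-\delta}&&\text{if }X\ge16,\ t\ge X^2,\ 1\le H\le X^{1/3}.\label{eq:approx}
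\end{align}
\end{lemma}
\begin{proof}
Since $|Y^A\theta|_\infty\le(Y/t)|t^A\theta|_\infty$, van der Corput's estimate gives \eqref{eq:smooth}.

Let $\alpha$ have denominator $q\le t$, and tile $\RR^k$ by cubes of side $q$. By convexity, the cubes meeting $\partial\Omega_t$ have total volume $O(qt^{k-1})$. On a cube inside $\Omega_t$ the phase $\theta\cdot(y)^\Gamma$ varies by $O(qt^{-1}|t^A\theta|_\infty)$. Therefore
\begin{align}
|\Omega_t\cap\ZZ^k|&=|\Omega|t^k+O(t^{k-1}),\label{eq:count}\\
m_t(\alpha+\theta)&=G(\alpha)\Phi_t(\theta)+O\big(qt^{-1}(1+|t^A\theta|_\infty)\big).\label{eq:riemann}
\end{align}
The \emph{major arc} of $\alpha\in\calR_{t^{1/4}}$ consists of the points $\alpha+\theta$ with $|t^A\theta|_\infty\le t^{1/4}$. Let $\varepsilon:=1/(4D)$. Given $\xi$, Dirichlet's principle yields reduced fractions $a_\gamma/q_\gamma$ with $q_\gamma\le t^{|\gamma|-\varepsilon}$ and $|\xi_\gamma-a_\gamma/q_\gamma|\le t^{\varepsilon-|\gamma|}/q_\gamma$. If all $q_\gamma<t^\varepsilon$, then $\xi$ lies on a major arc. So Weyl's inequality gives $m_t(\xi)=O(t^{-c})$ off the major arcs. A point with denominator $q\ge2$ is off the major arcs for $t=q^3$, and hence \eqref{eq:riemann} with $\theta=0$ gives \eqref{eq:gauss}.

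It remains to prove \eqref{eq:approx}. If $\xi$ lies on the major arc of some $\alpha\in\calR_H$, then $\eta_X(\xi-\alpha)=1$, and the difference is $O(t^{-1/2})$ by \eqref{eq:riemann}. Otherwise $[\eta_X\Phi_t]_{\calR_H}(\xi)=O(t^{-c})$ by van der Corput's estimate. In this case $\xi$ is either off the major arcs or on the major arc of some $\alpha\notin\calR_H$, so $m_t(\xi)=O(H^{-c})$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
Throughout this section $f$ is a finitely supported function on $\ZZ^\Gamma$. The first two subsections prove the transference result that replaces the Ionescu--Wainger theorem. There, functions may take values in finite-dimensional Hilbert spaces, and no constant depends on their dimensions. We then split $M_tf$ into main terms, to which Theorem~\ref{thm:cont} applies directly, and errors, which we estimate by Lemma~\ref{lem:RM}.

\subsection{Major arcs in two variables}
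For $Q\in\NN$ let $\GG_Q:=\RR^\Gamma\times(\ZZ/Q\ZZ)^\Gamma$, with the product of Lebesgue measure and the uniform probability measure. The operators $\calM_t$ act on the first variable, and by Fubini's theorem they obey the same bounds as on $\RR^\Gamma$. The \emph{restriction} of a function $W$ on $\GG_Q$ is
\[
W^\flat(x):=W(x,x\bmod Q),\qquad x\in\ZZ^\Gamma.
\]
We say that $W$ has \emph{type} $(H,\rho)$ if
\[
W(z,y)=\sum_{\alpha\in\calR_H,\ Q\alpha=0}e(\alpha\cdot y)W_\alpha(z),
\]
where the $W_\alpha$ are Schwartz functions with $\widehat{W_\alpha}$ supported in $\{|\theta|_\infty\le\rho\}$.

\begin{lemma}\label{lem:product}
If $W_1,\dots,W_n$ have type $(H,\rho)$ and $2n\rho H^{2n}<1$, then
\[
\big\||W_1^\flat|\cdots|W_n^\flat|\big\|_{\ell^2(\ZZ^\Gamma)}=\big\||W_1|\cdots|W_n|\big\|_{L^2(\GG_Q)}.
\]
\end{lemma}
\begin{proof}
The tensor product $W:=W_1\otimes\dots\otimes W_n$ has type $(H^n,n\rho)$, and $|W|=|W_1|\cdots|W_n|$. The Fourier transform of $W^\flat$ is $\sum_\alpha\widehat{W_\alpha}(\xi-\alpha)$, and its terms have disjoint supports. By Plancherel's theorem both $\|W^\flat\|_2^2$ and $\|W\|_2^2$ equal $\sum_\alpha\|W_\alpha\|_2^2$.
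\end{proof}

Let $X\ge16$ and $\Sigma\subseteq\calR_H$ with $H\le X^{1/3}$, and let $Q$ be any common multiple of the denominators in $\Sigma$. We define an \emph{extension} of $f$ to $\GG_Q$ by
\begin{equation}\label{eq:ext}
\begin{split}
\calE_{X,\Sigma}f(z,y)&:=\sum_{\alpha\in\Sigma}G(\alpha)e(\alpha\cdot y)\int_{\RR^\Gamma}\eta_X(\theta)\widehat f(\alpha+\theta)e(\theta\cdot z)\,d\theta\\
&\phantom{:}=\sum_{x\in\ZZ^\Gamma}f(x)\,\phi_X(z-x)\,g_\Sigma(y-x),
\end{split}
\end{equation}
where $\widehat{\phi_X}=\eta_X$ and $g_\Sigma(y):=\sum_{\alpha\in\Sigma}G(\alpha)e(\alpha\cdot y)$. This function has type $(H,1/X)$, so Lemma~\ref{lem:product} always applies to it with $n=1$. The two formulas give, respectively,
\begin{equation}\label{eq:extbounds}
\|\calE_{X,\Sigma}f\|_2\le\max_{\alpha\in\Sigma}|G(\alpha)|\,\|f\|_2,\qquad \sup|\calE_{X,\Sigma}f|\lesssim H^{D+1}\|f\|_\infty.
\end{equation}
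The first formula also shows that
\begin{equation}\label{eq:mult}
f\mapsto(\calM_t\calE_{X,\Sigma}f)^\flat\quad\text{has the Fourier multiplier}\quad[\eta_X\Phi_t]_\Sigma.
\end{equation}

\subsection{Transference of square function estimates}
The $L^2$ distance from a function $w$ to the functions bounded by $\lambda$ is
\[
\tau_\lambda(w):=\big\|(|w|-\lambda)_+\big\|_2.
\]
Clearly
\begin{equation}\label{eq:tau}
\tau_\lambda(w)\le\tau_\lambda(v)+\|w-v\|_2\qquad\text{and}\qquad\tau_\lambda(w)\le\lambda^{1-n}\big\||w|^n\big\|_2\quad\text{for }n\in\NN.
\end{equation}

\begin{lemma}\label{lem:tails}
Let $w_1,\dots,w_n$ and $W_1,\dots,W_n$ be functions on two measure spaces such that $\||w_1|\cdots|w_n|\|_2=\||W_1|\cdots|W_n|\|_2$. Let $\lambda\ge1$, and suppose that
\[
\|w_1\|_2\le\sigma\qquad\text{and}\qquad\tau_\lambda(w_j)\prod_{i<j}\|w_i\|_\infty\le\sigma\quad\text{for }2\le j\le n.
\]
Then
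\[
\tau_{\lambda^2}(W_1)\le n\lambda^{1-n}\sigma+\sum_{j=2}^n\|W_j-W_1\|_2.
\]
\end{lemma}
\begin{proof}
Let $\pi_j:=\||w_1|\cdots|w_j|\|_2$. From $|w_j|\le\lambda+(|w_j|-\lambda)_+$ we get $\pi_j\le\lambda\pi_{j-1}+\sigma$, and so $\pi_n\le n\lambda^{n-1}\sigma$. The function $W:=\min_j|W_j|$ satisfies $\|W^n\|_2\le\pi_n$. Hence $\tau_{\lambda^2}(W)\le n\lambda^{1-n}\sigma$ by \eqref{eq:tau}. Finally, $0\le|W_1|-W\le\sum_j|W_j-W_1|$.
\end{proof}

\begin{proposition}\label{prop:transfer}
Let $X\ge16$, $\kappa\ge1$ and $K:=(\log_2X)^\kappa$. Consider finite sums
\[
T:=\sum_ic_iM_{t_i},\qquad\calT:=\sum_ic_i\calM_{t_i},\qquad\text{with}\quad t_i\ge X^4,\quad\sum_i\|c_i\|\le K,
\]
where the $c_i\colon\calH_1\to\calH_2$ are linear maps between finite-dimensional Hilbert spaces. Suppose that $\|\calT\|_{L^p\to L^p}\le\mathbf A_p$ for all $p\in(1,\infty)$. Then for all $p\in(1,\infty)$ and $\varepsilon>0$,
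\[
\|Tf\|_p\lesssim K^\varepsilon\|f\|_p.
\]
The implied constant depends only on $p,\varepsilon,\kappa,\Gamma,\Omega$ and the family $(\mathbf A_{p_0})_{1<p_0<\infty}$.
\end{proposition}
\begin{proof}
After the reflection $x\mapsto-x$, the adjoints of $T$ and $\calT$ have the same form, with coefficients $c_i^*$. So it suffices to treat $p\ge2$. Since $\|T\|_{\ell^p\to\ell^p}\le K$, we may also assume that $X$ is large. Put
\[
\lambda:=K^{\varepsilon/6},\qquad B:=\max\{p,2D+4\}/\delta,\qquad H_j:=K^{B^j}.
\]
Choose an integer $m$, and then an integer $n$, both depending only on $B$ and $\varepsilon$, such that
\[
\lambda^{m-1}\ge H_1\qquad\text{and}\qquad\lambda^{n-1}\ge H_m.
\]
The number $H_{m+n}$ is a fixed power of $\log_2X$. So, for large $X$, we can define
\[
U_j:=\calM_{X^2}\calE_{X,\calR_{H_j}}f,\qquad1\le j\le m+n,
\]
on a common space $\GG_Q$. The size of $Q$ plays no role. All the functions $U_j$ and $\calT U_j$ have type $(H_{m+n},1/X)$, and Lemma~\ref{lem:product} applies to any product of at most $m+n$ functions of this type.

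Write $\sigma:=\|f\|_2$. By \eqref{eq:extbounds} and \eqref{eq:gauss},
\begin{equation}\label{eq:U}
\|U_j\|_2\lesssim\sigma,\qquad\|U_i-U_j\|_2\lesssim H_j^{-\delta}\sigma\quad\text{for }i\ge j.
\end{equation}
The same bounds hold for the functions $\calT U_j$ and, by Lemma~\ref{lem:product}, for the restrictions of both families. Moreover,
\begin{equation}\label{eq:UT}
\|M_{X^2}f-U_j^\flat\|_2\lesssim H_j^{-\delta}\sigma,\qquad\|Tf-(\calT U_1)^\flat\|_2\lesssim KH_1^{-\delta}\sigma.
\end{equation}
The first bound follows from \eqref{eq:mult} and \eqref{eq:approx}. For the second, note that $f\mapsto(\calM_{t_i}U_1)^\flat$ has the multiplier $[\eta_X\Phi_{t_i}\Phi_{X^2}]_{\calR_{H_1}}$. As $|1-\Phi_Y(\theta)|\lesssim\min\{1,|Y^A\theta|_\infty\}$, removing the factor $\Phi_{X^2}$ changes it by $O(X^{-2\delta})$, by \eqref{eq:smooth}. Then \eqref{eq:approx} applies again.

Since $H_1^\delta\ge K$, it follows that $\|Tf\|_2\lesssim\|f\|_2$. Now let $p>2$, and assume for the moment that $|f|\le1$. By \eqref{eq:extbounds} and the choice of $B$,
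\begin{equation}\label{eq:sup}
\sup|U_j|+\sup|\calT U_j|\lesssim H_j^{D+2},\qquad\prod_{i<j}H_i^{D+2}\le K^{(2D+4)B^{j-1}}\le H_j^\delta.
\end{equation}

\smallskip
\emph{Step 1: from $\ZZ^\Gamma$ to $\GG_Q$.} We have $|M_{X^2}f|\le1\le\lambda$, so \eqref{eq:UT} gives $\tau_\lambda(U_j^\flat)\lesssim H_j^{-\delta}\sigma$. In view of \eqref{eq:sup}, Lemma~\ref{lem:tails} applies to $U_m^\flat,\dots,U_{m+n-1}^\flat$ and $U_m,\dots,U_{m+n-1}$, with a constant multiple of $\sigma$. Together with \eqref{eq:U} it gives
\[
\tau_{\lambda^2}(U_m)\lesssim(\lambda^{1-n}+H_m^{-\delta})\sigma\lesssim H_m^{-\delta}\sigma.
\]

\smallskip
\emph{Step 2: the continuous estimate.} Let $U':=U_m\min\{1,\lambda^2/|U_m|\}$. Then $|U'|\le\lambda^2$ and $\|U'\|_2\lesssim\sigma$, while $\|U_m-U'\|_2\lesssim H_m^{-\delta}\sigma$ by Step 1. Using \eqref{eq:tau} and the boundedness of $\calT$ on $L^{2n}$, we get
\[
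\tau_{\lambda^3}(\calT U')\le\lambda^{3(1-n)}\|\calT U'\|_{2n}^n\lesssim\lambda^{3(1-n)}\|U'\|_{2n}^n\lesssim\lambda^{1-n}\sigma\le H_m^{-\delta}\sigma.
\]
For $j\le m$ we have $\|\calT U_j-\calT U'\|_2\lesssim\|U_j-U_m\|_2+\|U_m-U'\|_2\lesssim H_j^{-\delta}\sigma$. Hence
\[
\tau_{\lambda^3}(\calT U_j)\lesssim H_j^{-\delta}\sigma,\qquad1\le j\le m.
\]

\smallskip
\emph{Step 3: from $\GG_Q$ back to $\ZZ^\Gamma$.} By Step 2 and \eqref{eq:sup}, Lemma~\ref{lem:tails} applies to $\calT U_1,\dots,\calT U_m$ and their restrictions, with $\lambda^3$ in place of $\lambda$. It gives $\tau_{\lambda^6}((\calT U_1)^\flat)\lesssim H_1^{-\delta}\sigma$. Since $\lambda^6=K^\varepsilon$, we conclude from \eqref{eq:UT} that
\[
\tau_{K^\varepsilon}(Tf)\lesssim KH_1^{-\delta}\sigma.
\]

\smallskip
We also know that $|Tf|\le K$. Summing separately over the points where $|Tf|\le2K^\varepsilon$ and over the remaining ones, and using $H_1^\delta\ge K^p$, we obtain
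\[
\|Tf\|_p^p\le(2K^\varepsilon)^{p-2}\|Tf\|_2^2+4K^{p-2}\tau_{K^\varepsilon}(Tf)^2\lesssim K^{\varepsilon p}\sigma^2\le K^{\varepsilon p}|\supp f|.
\]
Thus, for any $v\colon\ZZ^\Gamma\to\calH_1$ with $|v|=1$, the sublinear operator $h\mapsto|T(hv)|$ on scalar functions has restricted type $(p,p)$ with constant $O(K^\varepsilon)$. This holds for every $p\in[2,\infty)$, so the Marcinkiewicz interpolation theorem \cite[Chapter V]{StW} completes the proof.
\end{proof}

\subsection{Scale distinction and estimates for the large scales}
From now on $f$ is scalar-valued and $p\in(1,\infty)$. For integers $s\ge2$ put
\[
X_s:=2^{2^s},\qquad Q_s:=\lfloor2^{s/4}\rfloor!,\qquad\Sigma_s:=\{\alpha\in\TT^\Gamma:Q_s\alpha=0\},
\]
and let $\Sigma_1:=\emptyset$. The sets $\Sigma_s$ increase. Since $\log_2Q_s\le2^{s/4}s/4\le2^s/3$, we have $\calR_{2^{s/4}}\subseteq\Sigma_s\subseteq\calR_{X_s^{1/3}}$. For $j\ge2$ define a function on $\GG_{Q_j}$ by
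\[
F_j:=\calE_{X_j,\Sigma_j\setminus\Sigma_{j-1}}f.
\]

\begin{lemma}\label{lem:F}
For every $p\in(1,\infty)$ there is $c>0$ such that $\|F_j\|_p\lesssim2^{-cj}\|f\|_p$.
\end{lemma}
\begin{proof}
For $p=2$ this follows from \eqref{eq:extbounds} and \eqref{eq:gauss}. By interpolation it suffices to bound $\calE_{X_j,\Sigma_i}$ for $2\le i\le j$ and $p\in\{1,\infty\}$, uniformly in $i$ and $j$. By orthogonality of characters,
\[
g_{\Sigma_i}(y)=Q_i^{D-k}\,\big|\{v\in\{1,\dots,Q_i\}^k:(v)^\Gamma\equiv y\bmod Q_i\}\big|.
\]
This function is nonnegative and $Q_i$-periodic, and has mean $1$. So the second formula in \eqref{eq:ext} and $\|\phi_{X_j}\|_1\lesssim1$ give the bound for $p=1$. As $Q_i\le X_j$, the sum of $|\phi_{X_j}(z-x)|$ over $x$ in any residue class modulo $Q_i$ is $O(Q_i^{-D})$. This gives the bound for $p=\infty$.
\end{proof}

To avoid a sampling theorem we add a dummy variable. We regard $M_tf$ as a function of $(x,u)\in\ZZ^\Gamma\times[0,1)^\Gamma$ which is independent of $u$. This does not change $\calS_p(M_tf)$. On the same space define
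\[
L_t^jf(x,u):=\calM_tF_j(x+Q_ju,\,x\bmod Q_j).
\]
As $x$ runs over a residue class, the cubes $x+Q_j[0,1)^\Gamma$ tile $\RR^\Gamma$. Therefore
\begin{equation}\label{eq:mp}
(x,u)\mapsto(x+Q_ju,\,x\bmod Q_j)\quad\text{is a measure preserving map onto }\GG_{Q_j}.
\end{equation}
So \eqref{eq:S2}, Theorem~\ref{thm:cont} and Lemma~\ref{lem:F} yield
\begin{equation}\label{eq:large}
\calS_p\big(\one_{[X_j^4,\infty)}(t)L_t^jf\big)\lesssim\|F_j\|_p\lesssim2^{-cj}\|f\|_p.
\end{equation}

Let $E_t^s:=M_t-\sum_{j=2}^sL_t^j$. Since $X_{s+1}^4=X_s^8$, for all $t>0$ we have
\begin{equation}\label{eq:decomp}
M_tf=\one_{(0,X_2^4)}(t)M_tf+\sum_{j\ge2}\one_{[X_j^4,\infty)}(t)L_t^jf+\sum_{s\ge2}\one_{[X_s^4,X_s^8)}(t)E_t^sf.
\end{equation}
On $(0,X_2^4)$ the operator $M_t$ changes only $O(1)$ times, so $\calS_p$ of the first term is $O(\|f\|_p)$. By \eqref{eq:S3}, \eqref{eq:large} and \eqref{eq:S1}, Theorem~\ref{thm:main} is now reduced to the estimate
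\begin{equation}\label{eq:goal}
\big\|\widetilde V^2(E_t^sf:t\in[X_s^4,X_s^8])\big\|_p\lesssim2^{-cs}\|f\|_p,\qquad s\ge2.
\end{equation}

Fix $s$ and write $X:=X_s$. Let $\varrho:=\min\{p,2\}$, and let $\nu$ be the least integer with $\nu(1-1/\varrho)\ge2$. We apply Lemma~\ref{lem:RM} with
\[
J:=2^{\nu s},\qquad t_n:=X^{4(1+n/J)},\quad0\le n\le J.
\]
There are only $\nu s+1$ values of $i$. Hence \eqref{eq:goal} follows from the two bounds
\begin{align}
\|\Delta_i(E_t^sf)\|_p&\lesssim2^{-cs}\|f\|_p,\qquad0\le i\le\nu s,\label{eq:long}\\
\Big\|\Big(\sum_{n=0}^{J-1}V^1(E_t^sf:t\in[t_n,t_{n+1}])^2\Big)^{1/2}\Big\|_p&\lesssim2^{-s}\|f\|_p.\label{eq:short}
\end{align}

\subsection{Estimates for the long jumps}
Let $Tf:=\Delta_i(M_tf)$ and $\calT F:=\Delta_i(\calM_tF)$. These operators have the form required in Proposition~\ref{prop:transfer}, with $\kappa=\nu+1$. Indeed, there are at most $J+1$ coefficients, each of norm at most $2$, and $2(J+1)\le(\log_2X)^{\nu+1}$. The bounds for $\calT$ are given by \eqref{eq:contsq} and do not depend on $s$ or $i$. Also, $\|\Delta_i(L_t^jf)\|_{p_0}=\|\calT F_j\|_{p_0}$ by \eqref{eq:mp}, and these norms are summable by Lemma~\ref{lem:F}. Consequently
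\begin{equation}\label{eq:lossy}
\|\Delta_i(E_t^sf)\|_{p_0}\lesssim_\varepsilon2^{\varepsilon s}\|f\|_{p_0}\qquad\text{for all }p_0\in(1,\infty)\text{ and }\varepsilon>0.
\end{equation}

In $L^2$ there is a gain. Let $\Sigma^*:=\calR_{X^{1/3}}\setminus\Sigma_s$ and $t\ge X^4$, and fix $u$. By \eqref{eq:ext}, the operator $f\mapsto E_t^sf(\cdot,u)-(\calM_t\calE_{X,\Sigma^*}f)^\flat$ has the Fourier multiplier
\[
\big(m_t-[\eta_X\Phi_t]_{\calR_{X^{1/3}}}\big)+\sum_{j=2}^s[\psi_j\Phi_t]_{\Sigma_j\setminus\Sigma_{j-1}},\qquad
\psi_j(\theta):=\eta_X(\theta)-\eta_{X_j}(\theta)e(Q_ju\cdot\theta).
\]
The function $\psi_j$ is supported in $\{|\theta|_\infty\le1/X_j\}$ and satisfies $|\psi_j(\theta)|\lesssim\min\{1,X|\theta|_\infty\}$. By \eqref{eq:approx}, and by \eqref{eq:smooth} with $Y=X$, the multiplier is $O(X^{-\delta/3}+sX^{-3\delta})=O(X^{-\delta/3})$, uniformly in $u$. We use this for $t=t_0,\dots,t_J$. Lemma~\ref{lem:product} with one factor, followed by \eqref{eq:contsq}, \eqref{eq:extbounds} and \eqref{eq:gauss}, then gives
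\begin{equation}\label{eq:gain}
\|\Delta_i(E_t^sf)\|_2\lesssim\|\calT\calE_{X,\Sigma^*}f\|_2+JX^{-\delta/3}\|f\|_2\lesssim2^{-\delta s/4}\|f\|_2,
\end{equation}
because $\Sigma^*$ is disjoint from $\calR_{2^{s/4}}$.

This is \eqref{eq:long} for $p=2$. For $p\ne2$, choose $p_0\in(1,\infty)$ such that $p$ lies strictly between $2$ and $p_0$. Interpolating \eqref{eq:gain} with \eqref{eq:lossy} for a small enough $\varepsilon$ proves \eqref{eq:long}.

\subsection{Estimates for short variations}
Let $\omega(t):=|\Omega_t\cap\ZZ^k|$ and $0<a<b$. In $M_tf(x)$, the value $f(x-(y)^\Gamma)$ has the weight $\one_{\Omega_t}(y)/\omega(t)$. The total variation of this weight over $t\in[a,b]$ equals $1/\omega(a)-1/\omega(b)$ if $y\in\Omega_a$, is at most $2/\omega(a)$ if $y\in\Omega_b\setminus\Omega_a$, and vanishes otherwise. By Minkowski's inequality,
\[
\|V^1(M_tf:t\in[a,b])\|_p\le3\Big(\frac{\omega(b)}{\omega(a)}-1\Big)\|f\|_p.
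\]
The same argument applies to $\calM_t$, with $|\Omega_t|$ in place of $\omega(t)$.

We have $t_{n+1}/t_n=1+O(2^s/J)$ and $1/t_n\lesssim1/J$. So \eqref{eq:count}, \eqref{eq:mp} and Lemma~\ref{lem:F} give
\[
\|V^1(E_t^sf:t\in[t_n,t_{n+1}])\|_p\lesssim\frac{2^s}J\Big(\|f\|_p+\sum_{j=2}^s\|F_j\|_p\Big)\lesssim\frac{2^s}J\|f\|_p.
\]
Any functions $h_n$ satisfy $\|(\sum_n|h_n|^2)^{1/2}\|_p\le(\sum_n\|h_n\|_p^\varrho)^{1/\varrho}$. Hence the left side of \eqref{eq:short} is at most a constant times $2^sJ^{1/\varrho-1}\|f\|_p\le2^{-s}\|f\|_p$. This proves \eqref{eq:short} and completes the proof of Theorem~\ref{thm:main}.\qed

\subsection{Comments and remarks}
\begin{enumerate}
\item Denominators are never factored into primes. Beyond Lemma~\ref{lem:circle}, the proof of Proposition~\ref{prop:transfer} uses three facts about fractions: the size of $\calR_H$, its separation, and the inclusion $\calR_H+\calR_{H'}\subseteq\calR_{HH'}$.
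\item Several levels $H_j$ are used because a single approximation has $\ell^2$ error $O(H^{-\delta})$ and supremum $O(H^{D+1})$. Interpolating between these two bounds is useful only for $p$ near $2$. In Lemma~\ref{lem:tails}, the error in each factor has to beat only the suprema of the \emph{earlier} factors, and never its own.
\item Proposition~\ref{prop:transfer} is not a new proof of the Ionescu--Wainger theorem. It relies on the operator $M_{X^2}$, which is bounded on $\ell^\infty$ and already carries the Gauss sums. It says nothing about the $\ell^p$ norms of the major arc projections themselves, which are needed in multilinear problems such as those in \cite{KMT,KMPWW}.
\end{enumerate}

\end{document}
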